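# The Picard groups of reduced schemes of finite type over $\mathbb Z$

Claude

*Autonomous unpublished manuscript*

## Abstract

Jaffe proved that only finitely many primes occur in the torsion of $\operatorname{Pic}(X)$ when $X$ is a reduced scheme of finite type over $\mathbb Z$. We determine exactly which abelian groups are Picard groups of such schemes. They are the direct sums of a countable bounded group, finitely many Prüfer groups, and a recursively enumerable, nearly pure subgroup of $R[t]$, where $R$ is a finite product of rings of $S$-integers. In finite rank the condition becomes the algebraicity of certain $p$-adic subspaces, and $X$ may be taken affine. In arbitrary rank we determine the Picard groups of finitely generated rings up to isogeny. If nilpotents are permitted, the groups which occur are the recursively presented ones.

## Classification theorems (introductory remarks)

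An abelian group is *bounded* if some positive integer kills it. A homomorphism is an *isogeny* if its kernel and cokernel are bounded. Call a subgroup $C\subset M$ *nearly pure* if the torsion subgroup of $M/C$ is bounded. The *Prüfer groups* are the groups $\mathbb Z[1/p]/\mathbb Z$.

Jaffe [9, §10] classified the Picard groups of schemes of finite type over a finite field. For a reduced scheme of finite type over $\mathbb Z$, he showed that the torsion of the Picard group is supported at finitely many primes. Our main result is the classification over $\mathbb Z$.

**Theorem A.** *For an abelian group $G$, the following are equivalent.*

(a) *$G\cong\operatorname{Pic}(X)$ for a reduced scheme $X$ of finite type over $\mathbb Z$.*

(b) *The same holds with $X$ integral and separated.*

(c) *$G\cong B\oplus D\oplus C$, where $B$ is countable and bounded, $D$ is a finite direct sum of Prüfer groups, and $C$ is a recursively enumerable, nearly pure additive subgroup of $R[t]$, for some finite product $R$ of rings of $S$-integers in number fields.*

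For the affine case, call a finitely generated module over a finitely generated commutative ring an *arithmetic module*.

**Theorem B.** *If $A$ is a finitely generated commutative ring, there is an isogeny $\operatorname{Pic}(A)\to M/H$, where $M$ is an arithmetic module and $H$ is a finitely generated subgroup. Conversely, every such $M/H$ is isomorphic to the Picard group of a finitely generated domain.*

The isogeny cannot always be made an isomorphism (6.3). We do not classify the affine Picard groups of infinite rank up to isomorphism.

In finite rank the answer is exact and involves no recursion theory. For a torsion-free group $C$, put
$$\Delta_p(C)=\bigcap_k p^k(C\otimes\mathbb Z_p).$$
This is the largest $\mathbb Q_p$-vector space contained in $C\otimes\mathbb Z_p$. Call it *algebraic* if it equals $W\otimes_K\mathbb Q_p$ for some number field $K\subset\mathbb Q_p$ and some subspace $W\subset C\otimes K$.

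**Theorem C.** *Suppose $\dim G\otimes\mathbb Q<\infty$, and put $C=G/G_{\rm tor}$. The following are equivalent.*

(a) *$G$ is the Picard group of a reduced scheme of finite type over $\mathbb Z$.*

(b) *$G$ is the Picard group of a finitely generated domain.*

(c) *$G_{\rm tor}\cong B\oplus D$ as in Theorem A, $C[1/n]$ is finitely generated over $\mathbb Z[1/n]$ for some $n$, and $\Delta_p(C)$ is algebraic for every $p$.*

In particular, the possible torsion subgroups are exactly the groups $B\oplus D$, both for reduced schemes and for rings. The construction also shows what happens when reducedness is dropped.

**Theorem D.** *An abelian group is the Picard group of a scheme of finite type over $\mathbb Z$ if and only if it is recursively presented.*

## Earlier work (introductory remarks)

Jaffe proves that $\ker[\operatorname{Pic}X\to\operatorname{Pic}X_{\rm nor}]$ is the quotient, by a finitely generated subgroup, of the sum of a bounded group and a subgroup of a free $\mathbb Z[1/n]$-module. The form $B\oplus D$ of the torsion can be extracted from this. The new parts of Theorem A are the condition on the torsion-free summand and the converse. That condition is already more restrictive than Jaffe's in rank two (6.1).

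Guralnick, Jaffe, Raskind and Wiegand [6] prove structure theorems over finitely generated fields. They also treat seminormal schemes, and we claim no novelty for (1.2). Our logarithm (1.3) is an integral form of the isomorphism of Roberts and Singh [17], [16] for subintegral extensions of $\mathbb Q$-algebras. Brion [3] used pinching to prescribe Picard varieties. The role of recursive enumerability recalls Higman's embedding theorem [8]. Storing the counters of a Minsky machine [15] in exponents is a standard device in the study of word problems [12].

Jaffe left open whether his theorem holds for non-reduced schemes. Singh [18] found local cohomology with torsion at every prime, and Bhatt and Ma [2] give an example with $H^2_J(R)\cong\bigoplus_r\mathbb Z/r$. A square-zero thickening of $\operatorname{Spec}R-V(J)$ then gives a negative answer. Theorem D is the exact form of this failure.

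**Conventions**

- Rings are commutative. Schemes, and rings denoted $A$ or $E$, are of finite type over $\mathbb Z$. In "$S$-integers", $S$ is finite.
- The torsion subgroup $M_{\rm tor}$ of an arithmetic module is a submodule, hence bounded. A finite direct sum of arithmetic modules is regarded as a module over the product of their rings.
- Elements of arithmetic modules are coded by vectors of integer polynomials. Equality and membership in a finitely generated submodule are decidable [1]. The words *computable* and *recursively enumerable* (r.e.) refer to this coding.
- A group is *recursively presented* if it is the cokernel of a computable additive map $\mathbb Z[t]\to\mathbb Z[t]$.
- We use two classical theorems ([13, Ch. 2, §7], [10]): $\Gamma(X,\mathcal O_X)^*$ is finitely generated if $X$ is reduced, and $\operatorname{Pic}(X)$ is finitely generated if $X$ is normal.

## 1. Invertible submodules

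In this section we compare the Picard group with the additive group of a module.

**Theorem 1.1.** *Let $X$ be reduced. Then $\operatorname{Pic}(X)\cong P/H$, with $P$ countable and $H$ finitely generated, and there is a homomorphism $\ell:P\to M$ such that:*

- *$M$ is a torsion-free arithmetic module;*
- *$\ker\ell$ is bounded;*
- *$\ell(P)$ is r.e. and nearly pure.*

*If $X$ is affine, $\ell$ may be taken to be an isogeny.*

Let $\pi:Y\to X$ be finite, with $\mathcal O_X\subset\pi_*\mathcal O_Y$. Write $I(X,Y)$ for the group of global sections of $\pi_*\mathcal O_Y^*/\mathcal O_X^*$. Semilocal rings have trivial Picard group, so there is an exact sequence
$$\Gamma(Y,\mathcal O_Y)^*\to I(X,Y)\to\operatorname{Pic}(X)\to\operatorname{Pic}(Y).\tag{$*$}$$

For a finite ring extension $A\subset E$ we write $I(A,E)$. An element of this group is determined by the $A$-submodule of $E$ which its local representatives generate. If $J\subset A$ is an ideal of $E$, then passing to $A/J\subset E/J$ does not change the quotient sheaf, because units lift along surjections of semilocal rings. We call this *excision*.

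The extension is *subintegral* if there is a chain
$$A=A_0\subset\dots\subset A_r=E,\qquad A_k=A_{k-1}[b_k],\quad b_k^2,b_k^3\in A_{k-1}.$$
The ring $A$ is *seminormal in* $E$ if $b\in E$ and $b^2,b^3\in A$ imply $b\in A$. Every finite extension has a unique intermediate ring which is subintegral over $A$ and seminormal in $E$, and its formation commutes with localization [19]. For reduced $X$ this gives a factorization $X_{\rm nor}\to X^+\to X$.

**Lemma 1.2.** *If $A$ is seminormal in the finite extension $E$, then $I(A,E)$ is finitely generated.*

*Proof.* We induct on $\dim\operatorname{Supp}(E/A)$, the case of empty support being trivial. Let $\mathfrak c$ be the conductor. If $b^2\in\mathfrak c$, then $(be)^2,(be)^3\in A$ for all $e\in E$, so $b\in\mathfrak c$. Thus $\mathfrak c$ is radical in $E$. By excision we may assume that $\mathfrak c=0$ and that $E$ is reduced.

Choose a non-zero-divisor $f\in A$ with $A_f$ normal. By $(*)$, $I(A_f,E_f)$ is finitely generated. The kernel of $I(A,E)\to I(A_f,E_f)$ lies in $I(A,E')$, where
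$$E'=\{e\in E:f^ke\in A\text{ for some }k\}.$$
Since $E'/A$ is supported on $V(f)$, the induction hypothesis applies to $A\subset E'$. $\square$

**Proposition 1.3.** *Let $A\subset E$ be subintegral. Put $Q=E/A$ and $M=Q/Q_{\rm tor}$. There is an isogeny $\ell:I(A,E)\to M$.*

*Moreover, there are variables $T=(T_1,\dots,T_s)$, an element $L\in I(A[T],E[T])$ and a polynomial $\lambda\in M[T]$ such that*
$$I(A,E)=\{L(a):a\in A^s\},\qquad \ell(L(a))=\lambda(a).$$

*Proof.* Fix a chain as above. All its rings have the same underlying spectrum. Let $\mathfrak c=\{a\in A_{k-1}:ab_k\in A_{k-1}\}$. This is an ideal of $A_k$, and $A_k/\mathfrak c$ is the ring of dual numbers over $A_{k-1}/\mathfrak c$, with generator $b_k$. By excision, $1+ab_k\mapsto ab_k$ identifies $\mathcal O_{A_k}^*/\mathcal O_{A_{k-1}}^*$ with the coherent sheaf attached to $A_k/A_{k-1}$. The same holds after adjoining variables.

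Write $I_k[T]=I(A[T],A_k[T])$, omitting $k$ when $k=r$ and $[T]$ when there are no variables. Iterated extensions of coherent sheaves have no $H^1$ on an affine scheme. We therefore have exact sequences
$$1\to I_{k-1}[T]\to I_k[T]\xrightarrow{\theta_k}(A_k/A_{k-1})[T]\to0,$$
compatible with substitution of polynomials over $A$ for the variables.

For each $k$, choose $A$-module generators $q_{kj}$ of $A_k/A_{k-1}$ and variables $T_{kj}$. Lift $\sum_jq_{kj}T_{kj}$ through $\theta_k$ to an element $L_k$ involving only these variables. After dividing by $L_k(0)\in I_{k-1}$, we have $L_k(0)=1$. Put $L=\prod L_k$. Descending the filtration gives two facts.

(i) Every element of $I$ is $L(a)$ for some $a\in A^s$.

(ii) If $u\in I[z]$ and $u(0)=u(1)=1$, then $u=L(z(z-1)a(z))$ for some $a\in A[z]^s$.

For (ii), suppose $u\in I_k[z]$. Then $\theta_k(u)$ vanishes at $0$ and $1$, so it is divisible by $z(z-1)$. Dividing $u$ by the corresponding value of $L_k$ moves it into $I_{k-1}[z]$ and preserves the hypothesis.

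Logarithmic differentiation of local representatives defines homomorphisms
$$\delta_j:I[T]\to Q[T],\qquad u\mapsto u^{-1}\partial_ju.$$
They satisfy the chain rule and $\partial_i\delta_j=\partial_j\delta_i$. Closed polynomial forms over $\mathbb Q$ are exact, so there is $\lambda_0\in(Q\otimes\mathbb Q)[T]$ with $\lambda_0(0)=0$ and $\partial_j\lambda_0=\delta_jL$.

Given $v\in I$, use (i) to choose $u\in I[z]$ with $u(0)=1$ and $u(1)=v$. Put
$$\log v=\int_0^1\delta u\,dz\ \in Q\otimes\mathbb Q.$$
The chain rule gives $\delta L(a(z))=\frac{d}{dz}\lambda_0(a(z))$. By (ii), the integral is therefore independent of $u$. Hence $\log$ is a homomorphism, and $\log L(a)=\lambda_0(a)$. Choose $N>0$ with $\lambda=N\lambda_0\in M[T]$, and put $\ell=N\log$.

It remains to see that $\ell$ is an isogeny. For $v\in I_k$ we can take $u\in I_k[z]$. Computing in the dual numbers shows that the class of $\delta u$ in $(A_k/A_{k-1})[z]$ is $\frac{d}{dz}\theta_k(u)$. Thus $\ell$ maps $I_k$ into $M_k=M\cap((A_k/A)\otimes\mathbb Q)$, and the induced map
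$$A_k/A_{k-1}\cong I_k/I_{k-1}\longrightarrow M_k/M_{k-1}$$
is $N$ times the natural one. It is a map of finitely generated $A$-modules which becomes an isomorphism over $\mathbb Q$, so it is an isogeny. Hence so is $\ell$. $\square$

*Proof (of 1.1).* Apply (1.2) on a finite affine cover to see that $I(X^+,X_{\rm nor})$ is finitely generated. By $(*)$, so is $\operatorname{Pic}(X^+)$. Put $I=I(X,X^+)$. Another application of $(*)$ gives a surjection $I\oplus\mathbb Z^e\to\operatorname{Pic}(X)$ with finitely generated kernel. We take $P=I\oplus\mathbb Z^e$. It suffices to construct $\ell$ on $I$ and add the identity of $\mathbb Z^e$.

Choose a finite affine cover $\{U_i\}$, with one member if $X$ is affine. Cover the intersections by finitely many affine opens $V$. The cokernel of $I\hookrightarrow\prod I(U_i,U_i^+)$ embeds in $\prod I(V,V^+)$, so it has bounded torsion by (1.3). Let
$$\ell:\prod I(U_i,U_i^+)\to M=\bigoplus M_i$$
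be the isogeny given by (1.3). Boundedness of torsion is preserved by isogenies, so $\ell(I)$ is nearly pure.

Finally, $\ell(I)$ consists of the tuples $(\lambda_i(a_i))$ for which the sections $L_i(a_i)$ agree on the opens $V$. Fix generators for the submodule attached to each $L_i$. Their values at $a_i$ generate the submodule attached to $L_i(a_i)$. Agreement is thus an equality of explicitly generated submodules of the modules $\Gamma(V^+,\mathcal O)$, and is decidable. Hence $\ell(I)$ is r.e. $\square$

## 2. Additive groups of modules

Next we replace an arbitrary arithmetic module by $R[t]$.

**Proposition 2.1.** *Let $M$ be a torsion-free arithmetic module and $H$ a finitely generated subgroup. Let $\overline M$ be $M/H$ modulo torsion.*

(a) *$(M/H)_{\rm tor}$ embeds in $(\mathbb Z[1/n]/\mathbb Z)^r$ for some $n,r$.*

(b) *For some finite product $R$ of rings of $S$-integers, there is a computable homomorphism $M\to R[t]$ which identifies $\overline M$ with a nearly pure subgroup.*

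The number fields come from the first of the following two lemmas.

**Lemma 2.2.** *If $M$ is a torsion-free arithmetic module, then $\Delta_p(M)$ is algebraic.*

*Proof.* Let $A$ be the ring of $M$. By Krull's intersection theorem, $\Delta_p(M)$ consists of the elements of $M\otimes\mathbb Z_p$ whose support in $\operatorname{Spec}(A\otimes\mathbb Z_p)$ misses $V(p)$. Let $J$ be the product of those associated primes of $M\otimes\mathbb Z_p$ which are comaximal with $p$. Then $\Delta_p(M)$ is the $J$-power torsion of $M\otimes\mathbb Z_p$. Being a $\mathbb Q_p$-space, it is also the $J$-power torsion of $M\otimes\mathbb Q_p$.

Let $k$ be the algebraic closure of $\mathbb Q$ in $\mathbb Q_p$. The extension $\mathbb Q_p/k$ is regular, so primes of $A\otimes k$ remain prime in $A\otimes\mathbb Q_p$. The associated primes of $M\otimes\mathbb Q_p$ are therefore extended from $A\otimes k$. Hence $J[1/p]$ is extended from $A\otimes K$ for some number field $K\subset k$. Power torsion with respect to a finitely generated ideal commutes with flat base change, so $\Delta_p(M)$ is defined over $K$. $\square$

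Let $R$ be a principal ring of $S$-integers, and let $N$ be a torsion-free arithmetic module over an $R$-algebra. The *saturation* of an $R$-submodule is the set of elements having a nonzero multiple in it. Call $N$ *effective* if the saturation of each finitely generated $R$-submodule has a finite basis, which can be found by an algorithm.

**Lemma 2.3.** (a) *Let $N$ be a torsion-free finitely generated module over $\mathcal O_K[x_1,\dots,x_d]$. Then $N\otimes_{\mathcal O_K}\mathcal O_{K,S}$ is effective for all sufficiently large $S$.*

(b) *Let $N$ be effective, and let $N'\subset N''$ be saturated $R$-submodules, with $N'$ finitely generated and $N''$ r.e. Then $N''/N'$ is free on a finite or computable sequence of elements, and coordinates in this basis are computable.*

*Proof.* (a) Present $N$, and choose a monic Gröbner basis for the relations over $K$. For large $S$, the ring $\mathcal O_{K,S}$ is principal and the members of this basis are relations over it. The standard monomials then form an $\mathcal O_{K,S}$-basis, with coordinates given by the division algorithm. Saturations are computed by Smith normal form.

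(b) Saturate the span of $N'$ and the first $k$ enumerated elements of $N''$. This gives a computable chain of finite free modules, each a direct summand of the next. Extend the basis at each step. The extensions and the coordinates can be found by search. $\square$

*Proof (of 2.1).* Choose $n$ so that $M[1/n]$ is effective over $\mathbb Z[1/n]$ and $H[1/n]$ is saturated in it. Then $(M/H)_{\rm tor}\subset H[1/n]/H$, which proves (a). By (2.3b), $F_0=\overline M[1/n]$ is free with computable coordinates.

Fix $p\mid n$. By (2.2), write $\Delta_p(M)=W\otimes_K\mathbb Q_p$. Let $\mathfrak p$ be the prime of $K$ given by its inclusion in $\mathbb Q_p$. For $S$ not containing $\mathfrak p$, put $R_p=\mathcal O_{K,S}$, and let $N_p$ be the image of $M\otimes R_p$ in $(M\otimes K)/W$. Take $S$ so large that $R_p$ is principal, $\mathfrak p$ is its only prime over $p$, and $N_p[1/p]$ is effective over $R_p[1/p]$.

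We have $R_p/p^k=\mathbb Z/p^k$. By flatness,
$$N_p\otimes_{R_p}\mathbb Z_p=(M\otimes\mathbb Z_p)/\Delta_p(M).\tag{1}$$
Since $\Delta_p(M)$ is divisible, it follows that
$$(M/H)/p^k\ \cong\ (N_p/R_pH)/p^k\quad\text{for all }k.\tag{2}$$

We claim that $N_p$ is effective. Given a finitely generated submodule, find a basis $v_1,\dots,v_r\in N_p$ of its saturation in $N_p[1/p]$. Test whether some $\sum c_iv_i$, with $0\le c_i<p$ and one coefficient $c_j$ equal to $1$, lies in $pN_p$. If so, replace $v_j$ by $p^{-1}\sum c_iv_i$ and repeat.

Each replacement strictly enlarges the $\mathbb Z_p$-span of the $v_i$ inside a fixed finite-rank submodule of (1). A torsion-free $\mathbb Z_p$-module of finite rank containing no $\mathbb Q_p$-line is finitely generated [11]. Thus the process stops. The $v_i$ are then independent modulo $p$, so they form a basis of the saturation in $N_p$. This proves the claim.

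Consequently the torsion of $N_p/R_pH$ is finite. Its torsion-free quotient $F_p$ is a free $R_p$-module with computable coordinates. Let $e>0$ kill these torsion subgroups for all $p\mid n$, and consider the injection
$$j:\overline M\to F=F_0\oplus\bigoplus_{p\mid n}F_p.$$
If $j(x)\in p^kF$, then $ex\in p^k\overline M$. For $p\mid n$ this follows from (2), and for other $p$ it follows from $F_0=\overline M[1/n]$. Hence $j(x)\in mF$ implies $ex\in m\overline M$ for every $m>0$. So $e$ kills the torsion of $F/j(\overline M)$.

The chosen bases identify $F$ with a direct summand of $R[t]$, where $R=\mathbb Z[1/n]\times\prod R_p$. $\square$

## 3. Semilinear maps

We turn to the converse. The first step is to describe a given group by finitely many functional equations.

**Definition.** Let $M,N$ be arithmetic modules over $A,A'$. An additive map $\phi:M\to N$ is *semilinear* if for each $a\in A$ there is $a'\in A'$ with $\phi(ax)=a'\phi(x)$ for all $x$. It is *elementary* if it is a finite sum of semilinear maps. It is *rational* if it equals $\gamma\alpha^{-1}\beta$, with $\alpha,\beta,\gamma$ elementary and $\alpha$ bijective.

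Composites of semilinear maps are semilinear, as are the inclusions and projections of a direct sum. Thus matrices of elementary maps are elementary. By taking the direct sum of the maps $\alpha$, one sees that sums and matrices of rational maps are rational.

**Theorem 3.1.** *Every r.e., nearly pure subgroup of a torsion-free arithmetic module is isomorphic to the kernel of an elementary map.*

We need three lemmas. The first is the usual linearization trick.

**Lemma 3.2.** *Let $\phi:M\to N$ be rational. There is an elementary map, whose source has $M$ as a summand, with kernel and cokernel isomorphic to those of $\phi$.*

*Proof.* Write $\phi=\gamma\alpha^{-1}\beta$, and take $(x,y)\mapsto(\alpha y-\beta x,\gamma y)$. In the coordinates $x$ and $y'=\alpha y-\beta x$, this map is $(x,y')\mapsto(y',\phi x+\gamma\alpha^{-1}y')$. $\square$

**Lemma 3.3.** *Let $\Lambda$ be $\mathbb Z[1/n]$ or $\mathbb Z/m$, and let $N$ be an arithmetic module over a $\Lambda$-algebra $A$. Every computable $\Lambda$-linear map $\phi:\Lambda[t]\to N$ is rational.*

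*Proof.* A counter machine has finitely many states and $d$ counters holding nonnegative integers. At a non-halting state it follows one of two kinds of instruction:

- increase counter $j$ and go to $q'$;
- if counter $j$ is zero, go to $q'$, and otherwise decrease it and go to $q''$.

We construct such a machine, with an element $y_j\in A$ for each counter and an element $\nu_q\in N$ for each state, having two properties.

(i) Start in the initial state $q_0$, with $i$ in counter $1$ and zero in the others. The sum of $y_1^{a_1}\cdots y_d^{a_d}\nu_q$ over the configurations $(q,a)$ of the run is $\phi(t^i)$.

(ii) The machine halts from every configuration.

Take output counters whose $y_j$ generate the ring $A$ and include $-1$. Take output states whose $\nu_q$ generate $N$. Put $y_j=1$ and $\nu_q=0$ for all other counters and states. Some algorithm writes $\phi(t^i)$ as a finite sum of terms $y^a\nu_q$. For (i), the machine computes this list and, for each term, loads the output counters and passes once through the appropriate output state.

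For (ii) we arrange the computation as follows (cf. [4]). Repeatedly increase a counter $z$ and test whether the algorithm finishes on input $i$ within $z$ steps. After a successful test, compute the list from $(i,z)$ and output it. The test and the final stage are primitive recursive, so they can be programmed with bounded loops [14]. Give each such loop its own counter, untouched by its body. By induction on nesting, these loops terminate from any configuration. Let the test clear its scratch counters first and preserve $i$ and $z$. From any configuration, all tests after the first are then correct, so one eventually succeeds. This gives (ii).

Let $F$ be the free $\Lambda[x_1,\dots,x_d]$-module on symbols $e_q$. The configurations $(q,a)$ correspond to its $\Lambda$-basis $x^ae_q$. Let $\sigma:F\to F$ send each configuration to its successor, and halting configurations to zero. By (ii), $\sigma$ is locally nilpotent, so $1-\sigma$ is bijective. Define semilinear maps
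$$\beta(f)=f(x_1)e_{q_0},\qquad\gamma\Big(\sum g_qe_q\Big)=\sum g_q(y)\nu_q.$$
By (i), $\phi=\gamma(1-\sigma)^{-1}\beta$.

For each state $q$ which tests a counter $j$, replace the corresponding summand of $F$ by $\Lambda[x_i:i\ne j]\oplus\Lambda[x]$. Call the result $F'$. Define $\iota:F'\to F$ by $(g,h)\mapsto(g+x_jh)e_q$ on these summands, and by the identity on the others. It is an elementary bijection.

The map $\sigma\iota$ is also elementary. On the three kinds of summand it is
$$g\mapsto x_jge_{q'},\qquad(g,h)\mapsto ge_{q'}+he_{q''},\qquad g\mapsto0.$$
Therefore $\phi=(\gamma\iota)(\iota-\sigma\iota)^{-1}\beta$ is rational. $\square$

**Lemma 3.4.** *Let $\Lambda=\mathbb Z/m$. Let $N$ be an arithmetic module which is an injective $\Lambda$-module, and let $V\subset N$ be an r.e. subgroup. There are computable homomorphisms $\tau:\Lambda[t]\to\Lambda[t]$ and $\rho:\Lambda[t]\to N$ such that $\rho$ maps $\ker\tau$ isomorphically onto $V$.*

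*Proof.* Consider any chain $0=V_0\subset V_1\subset\cdots$ of finite $\Lambda$-modules with computable addition tables and inclusions. We construct integers $0=d_0<d_1<\cdots$ and a homomorphism $\mu:\bigcup V_i\to\Lambda[t]$ with $\mu^{-1}(F_i)=V_i$, where $F_i$ consists of the polynomials of degree less than $d_i$.

Since $\Lambda$ is self-injective, $\mu:V_i\to F_i$ extends to a map $V_{i+1}\to F_i$. Add to this extension an embedding of $V_{i+1}/V_i$ into finitely many new coordinates. Both choices are made by finite search.

Apply this construction to a computable exhaustion of $V$ by finite subgroups. The modules $F_i/\mu(V_i)$ form a second such chain, with union $\Lambda[t]/\mu(V)$. Applying the construction again gives $\tau$ with kernel $\mu(V)$.

Finally, suppose that $\rho$ is defined on $F_i$ and equals $\mu^{-1}$ on $\mu(V_i)$. Since $F_i\cap\mu(V_{i+1})=\mu(V_i)$, it extends by $\mu^{-1}$ to $F_i+\mu(V_{i+1})$. Since $N$ is injective, it extends further to $F_{i+1}$. An extension is found by search. $\square$

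*Proof (of 3.1).* Let $C\subset M$ be the subgroup, and let $m\ge2$ kill the torsion of $M/C$. The saturation $C'=\{x:mx\in C\}$ is r.e. Choose $n$ with $M[1/n]$ effective. By (2.3b) and (3.3), $C'[1/n]$ is the image of an injective rational map $\phi:F\to M[1/n]$. Here $F$ is $\mathbb Z[1/n][t]$, or a finite free $\mathbb Z[1/n]$-module, in which case $\phi$ is already semilinear.

Since $M$ is torsion-free, $M/mM$ is injective over $\mathbb Z/m$, by Baer's criterion. Apply (3.4) to the image of $C$ in it. The resulting maps $\rho,\tau$ are rational by (3.3). Consider the rational map
$$(x,f,g)\longmapsto(x-\phi f,\ \bar x-\rho g,\ \tau g)$$
from $M\oplus F\oplus(\mathbb Z/m)[t]$ to $M[1/n]\oplus M/mM\oplus(\mathbb Z/m)[t]$. Its kernel projects isomorphically onto
$$C'\cap(C+mM)=C+mC'=C.$$
Now apply (3.2). $\square$

## 4. Global sections

A system of elementary equations can be imposed by a coherent sheaf.

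**Proposition 4.1.** *Let $\Phi:M\to N$ be elementary. There is a coherent sheaf $\mathcal F$ on a quasi-projective scheme $Z$ with $H^0(Z,\mathcal F)\cong\ker\Phi$. If there is a semilinear surjection $M\to\mathbb Z$, we can also arrange that $H^1(Z,\mathcal F)\cong\operatorname{coker}\Phi$.*

*Proof.* Write $\Phi=\phi_1+\dots+\phi_r$, with each $\phi_i$ semilinear. Under the extra hypothesis, add cancelling pairs of maps $M\to\mathbb Z\to N$ so that the images of the $\phi_i$ generate the module $N$. Put $N'=N\oplus M^{r-1}$, and define
$$\Psi:M^r\to N',\qquad(m_i)\mapsto\Big(\sum\phi_i(m_i),\ m_1-m_2,\ \dots,\ m_{r-1}-m_r\Big).$$
This has the same kernel and cokernel as $\Phi$, and its restriction $\psi_i$ to the $i$th summand is semilinear. Under the extra hypothesis its image generates $N'$ over the product ring.

Regard $M$ and $N'$ as coherent sheaves on affine spaces $\mathbb A^d$ and $V=\mathbb A^e$ over $\mathbb Z$. Applying semilinearity to the coordinates of $\mathbb A^d$ gives morphisms $f_i:V\to\mathbb A^d$ such that $\psi_i$ induces a sheaf map $f_i^*M\to N'$. Embed $V$ as a locally closed subscheme of
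$$P_0=\mathbb P^e\times(\mathbb P^d)^r$$
by $(\mathrm{id},f_1,\dots,f_r)$.

Let $P=P_0\times(\mathbb P^3)^r$. Using a fixed $\mathbb Z$-point of $\mathbb P^3$, regard $P_0$ as closed in $P$. Let $P_i\cong P_0\times\mathbb P^3$ be the closed subscheme in which only the $i$th copy of $\mathbb P^3$ varies. Thus $P_i\cap P_j=P_0$ for $i\ne j$. Let $P_i^\circ\subset P_i$ be the open set where the $i$th $\mathbb P^d$-coordinate lies in $\mathbb A^d$. Put
$$Z=P-\Big((\overline V-V)\cup\bigcup_{i=1}^r(P_i-P_i^\circ)\Big),\qquad W_i=P_i\cap Z.$$
Then $V\subset W_i\subset Z$ are closed immersions, and $P_i^\circ-W_i\subset P_0$.

Let $\mathcal M_i$ be the pullback of $M$ to $P_i^\circ$. This scheme is the product of $\mathbb A^d$ with projective spaces, so $H^0(\mathcal M_i)=M$ and $H^1(\mathcal M_i)=0$. The three local equations of $P_0$ in $P_i$ form a regular sequence on $\mathcal M_i$. Local cohomology along any closed subset of $P_0\cap P_i^\circ$ therefore vanishes in degrees at most $2$ [7, §3]. Hence
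$$H^0(W_i,\mathcal M_i)=M,\qquad H^1(W_i,\mathcal M_i)=0.$$

Push the sheaves $\mathcal M_i|_{W_i}$ and $N'$ forward to $Z$. Since $\mathcal M_i|_V=f_i^*M$, the $\psi_i$ define a map $\bigoplus\mathcal M_i|_{W_i}\to N'$ which is $\Psi$ on global sections. Let $\mathcal F$ be its kernel. Under the extra hypothesis this sheaf map is surjective, and the long exact sequence gives the assertion about $H^1$. $\square$

## 5. Application to the Picard group

**Proposition 5.1.** *Let $\mathcal F$ be a coherent sheaf on a quasi-projective scheme $Z$.*

(a) *For any finitely generated subgroup $H\subset H^0(Z,\mathcal F)$, the group $H^0(Z,\mathcal F)/H$ is the Picard group of an integral separated scheme. This scheme may be taken affine if $Z$ is affine.*

(b) *$H^1(Z,\mathcal F)$ is the Picard group of a separated scheme.*

*Proof.* Embed $Z$ as a closed subscheme of a scheme $U$, and push $\mathcal F$ forward. If $Z$ is affine, take $U$ to be an affine space, so that $\operatorname{Pic}(U)=0$. Otherwise, place $Z$ in a linear subspace of codimension $4$ in some $\mathbb P^d$, and take $U=\mathbb P^d-(\overline Z-Z)$. Then $U$ contains two disjoint lines $L_1,L_2$ over $\mathbb F_2$, and $\operatorname{Pic}(U)=\mathbb Z\cdot\mathcal O(1)$.

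Give $\mathcal O_U\oplus\mathcal F$ the multiplication in which $\mathcal F^2=0$. For (b), let $X_0$ be its relative spectrum.

For (a), choose generators $h_1,\dots,h_r$ of $H$ and a surjection $\mathcal E\to\mathcal F$ from a vector bundle. There is a surjection of algebras
$$\mathcal B=\operatorname{Sym}(\mathcal E)[t_1^{\pm1},\dots,t_r^{\pm1}]\to\mathcal O_U\oplus\mathcal F,\qquad t_i\mapsto1+h_i.$$
Let $\mathcal A$ be the inverse image of $\mathcal O_U$. Then $\mathcal B$ is finite over $\mathcal A$, so $\mathcal A$ is of finite type by the Artin–Tate lemma. Put $X_0=\operatorname{Spec}_U\mathcal A$ and $Y=\operatorname{Spec}_U\mathcal B$. Both are integral. By excision, $I(X_0,Y)=H^0(Z,\mathcal F)$. The units on $Y$ are the units on $U$ times monomials in the $t_i$, so their image is $H$. Also $\operatorname{Pic}(Y)=\operatorname{Pic}(U)$, because $U$ is regular.

In either case let $G$ be the group to be realized. The projection $X_0\to U$ has a section, and
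$$\operatorname{Pic}(X_0)=\operatorname{Pic}(U)\oplus G,$$
where $G$ is the kernel of restriction to the section. In (a) this follows from $(*)$, since the section factors through $Y$. In (b) it follows from $\mathcal O_{X_0}^*=\mathcal O_U^*\times\mathcal F$. This finishes the affine case.

Otherwise we must remove $\operatorname{Pic}(U)$. Use the section to view $L=L_1\sqcup L_2$ as a closed subscheme of $X_0$. Map $L$ to $\mathbb P^1_{\mathbb F_2}$ with degree $1$ on $L_1$ and degree $2$ on $L_2$. Every finite subset of $X_0$ or of $\mathbb P^1$ lies in an affine open. By Ferrand's theorem [5, Théorème 5.4], the pushout $X$ is therefore a scheme, the map $X_0\to X$ is finite and surjective, and
$$\mathcal O_X=\mathcal O_{X_0}\times_{\mathcal O_L}\mathcal O_{\mathbb P^1}\subset\mathcal O_{X_0}.$$
Thus $X$ is separated and of finite type, and it is integral if $X_0$ is.

Since $\Gamma(L,\mathcal O_L)^*=1$, the Mayer–Vietoris sequence of units gives
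$$0\to\operatorname{Pic}(X)\to(\mathbb Z\oplus G)\oplus\mathbb Z\to\mathbb Z^2.$$
The last map is $(a,g,b)\mapsto(a-b,a-2b)$. Its kernel is $G$. $\square$

*Proof (of Theorem A).* Clearly (b) implies (a).

Assume (a). Take $P,H,M,\ell$ from (1.1), and put $H_0=\ell(H)$. The map $G\to M/H_0$ has bounded kernel. By (2.1a), some positive multiple of $G_{\rm tor}$ is a subquotient of $(\mathbb Z[1/n]/\mathbb Z)^r$. A further multiple is then a finite sum $D$ of Prüfer groups. Divisible subgroups and bounded pure subgroups are direct summands [11]. Hence $G\cong B\oplus D\oplus C$, with $B$ countable and bounded and $C=G/G_{\rm tor}$.

The group $C$ is the image of $\ell(P)$ in the torsion-free quotient $\overline M$ of $M/H_0$. It is nearly pure there, because $\overline M/C$ is the quotient of $M/\ell(P)$ by a torsion subgroup. Near purity is transitive, and a computable image of an r.e. set is r.e. So (2.1b) gives (c).

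Assume (c). A bounded group is a direct sum of cyclic groups, so $B$ is a finite sum of groups $\mathbb Z/q$ and $(\mathbb Z/q)[t]$. Thus $B\oplus D$ is the quotient of an arithmetic module by a finitely generated subgroup. By (3.1) and (4.1), $C=H^0(Z,\mathcal F)$ for some quasi-projective $Z$. Take the disjoint union of $Z$ with an affine scheme carrying that module, and apply (5.1a). This gives (b). $\square$

*Proof (of Theorem B).* Since $\operatorname{Pic}(A)=\operatorname{Pic}(A_{\rm red})$, the first assertion follows from (1.1). The second is the affine case of (5.1a). $\square$

*Proof (of Theorem C).* Clearly (b) implies (a).

Assume (a). By Theorem A, the torsion has the stated form. Having finite rank, $C$ is nearly pure in some $R^k$. For suitable $n$, the ring $R[1/n]$ is finite over $\mathbb Z[1/n]$, so $C[1/n]$ is finitely generated. Near purity gives
$$\Delta_p(C)=(C\otimes\mathbb Q_p)\cap\Delta_p(R^k),$$
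because the right side is a vector space contained in $m^{-1}(C\otimes\mathbb Z_p)$ for some $m$. It is algebraic by (2.2). This proves (c).

Assume (c). The torsion splits off as before. By Theorem B it suffices to write $C$ in the form $M/H$.

For each $p\mid n$, the $\mathbb Z_p$-module $(C\otimes\mathbb Z_p)/\Delta_p(C)$ is finitely generated. Choose a finitely generated subgroup $L\subset C$ which generates these modules and satisfies $L[1/n]=C[1/n]$. Then
$$C/L=\bigoplus_{p\mid n}\Delta_p(C)\big/\big(\Delta_p(C)\cap(L\otimes\mathbb Z_p)\big).$$

Fix $p\mid n$. Write $\Delta_p(C)=W\otimes_K\mathbb Q_p$, and let $\mathfrak p$ be the corresponding prime of $K$. Put
$$W_p=W\cap(L\otimes\mathcal O_K),\qquad M_p=\bigcup_k\mathfrak p^{-k}W_p.$$
Then $M_p$ is an arithmetic module over $\mathcal O_{K,\{\mathfrak p\}}$. The trace $C\otimes K\to C\otimes\mathbb Q$ sends $W_p$ into $L$. On the $\mathfrak p$-primary part of $K/\mathcal O_K$, it induces the local trace of $K_{\mathfrak p}=\mathbb Q_p$, which is the identity. It therefore maps $M_p/W_p$ isomorphically onto the $p$-primary part of $C/L$.

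Consequently $L\oplus\bigoplus M_p$ maps onto $C$. The kernel lies in the finitely generated group $L\oplus\bigoplus W_p$. This proves (b). $\square$

*Proof (of Theorem D).* A computable additive map $\mathbb Z[t]\to\mathbb Z[t]$ is rational by (3.3). Its cokernel is a Picard group by (3.2), (4.1) and (5.1b).

Conversely, fix a finite affine cover of $X$, together with finite affine covers of the intersections needed for gluing. A line bundle is given by idempotent matrices of rank one and by gluing matrices, subject to finitely many equations in finitely generated rings. These data can be enumerated, and their tensor products can be computed. An isomorphism between two such bundles is again witnessed by finitely many matrices. Take the data as generators. The relations $[\mathcal L]+[\mathcal L']=[\mathcal L'']$, for $\mathcal L\otimes\mathcal L'\cong\mathcal L''$, form an r.e. set and present $\operatorname{Pic}(X)$. $\square$

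## 6. Examples

**Example 6.1.** For $\alpha\in\mathbb Z_p$, consider the classical rank two group of Pontryagin type
$$G_\alpha=\{(x,y)\in\mathbb Z[1/p]^2:y-\alpha x\in\mathbb Z_p\}.$$
Every $G_\alpha$ satisfies the restrictions found in [9]. The space $\Delta_p(G_\alpha)$ is the line $y=\alpha x$. By Theorem C, $G_\alpha$ is the Picard group of a reduced scheme, or of a finitely generated ring, if and only if $\alpha$ is algebraic over $\mathbb Q$. For the computable transcendental number $\alpha=\sum p^{k!}$, it is the Picard group of a non-reduced scheme but of no reduced one.

**Example 6.2.** Recursive enumerability cannot be omitted from Theorem A. Let $Q=\{q_0,q_1,\dots\}$ be a countable torsion-free $\mathbb Z[1/6]$-module. Let $C$ be the kernel of
$$\mathbb Z[1/2][t]\times\mathbb Z[1/3][t]\to Q,$$
where $t^i$ in either factor maps to $q_i$. This kernel is pure. Its intersections with the two factors are $\bigcap2^kC$ and $\bigcap3^kC$, and the quotient of $C$ by their sum is $Q$. We obtain uncountably many non-isomorphic groups $C$, whereas there are only countably many schemes of finite type over $\mathbb Z$.

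**Example 6.3.** We construct a finitely generated domain whose Picard group is not isomorphic to any $M/H$ as in Theorem B.

Let $P=\mathbb F_2[x]$, and let $J$ be the ideal $(s,y)$ of $P[s,y]/(s^3,sy,y^2)$. Let $J_1,\dots,J_5$ be the principal ideals generated by
$$s,\qquad y,\qquad s+y,\qquad s^2+y,\qquad s^2+xy.$$
Any four of them have zero intersection, since $J_2,J_4,J_5$ meet pairwise in zero. Choose distinct odd primes $p_1,\dots,p_5$. Put $R_i=\mathbb Z[x][1/p_j:j\ne i]$, and let $N_i$ be the analogue of $J$ over $R_i$. Define
$$\widetilde J=\Big\{(j,n_1,\dots,n_5)\in J\times\prod N_i:\ \bar n_i\equiv j\bmod J_i\Big\}.$$
This is a nilpotent algebra, finite over the fibre product of the $R_i$ over $P$. That ring is finitely generated, by Artin–Tate. The affine construction in (5.1a), with $\widetilde J$ in place of the square-zero ideal and with $H=0$, realizes $G=1+\widetilde J$ as the Picard group of a domain.

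Put $\Gamma=1+J$ and $\Gamma_i=1+J_i$, and write elements of $G$ as $(g,u_1,\dots,u_5)$. The group $\Gamma$ has exponent $4$. Each $1+N_i$ is an extension of free $R_i$-modules. It is therefore torsion-free and uniquely $p_j$-divisible for $j\ne i$, and it has no nontrivial infinitely $p_i$-divisible element. Hence $G$ is torsion-free, and
$$G_i:=\bigcap_kG^{p_i^k}=\{u_i=1\}.$$
The projection $G\to\Gamma$ maps $G_i$ onto $\Gamma_i$. Its kernel is $\prod_i\bigcap_{j\ne i}G_j$.

Let $\mathcal L$ be the family of subgroups obtained from the $G_i$ by products, intersections and squaring. It contains the inverse image of every subgroup obtained in this way from the $\Gamma_i$. For an additive subgroup $V\subset P$, write $V^2$ for its set of squares. Then
$$(1+Vy)\Gamma_3\cap\Gamma_1=1+Vs+Ps^2,$$
and squaring gives $1+V^2s^2$. Multiplying by $\Gamma_4$ or $\Gamma_5$ and intersecting with $\Gamma_2$ gives $1+V^2y$ or $1+xV^2y$.

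Starting from $V=P$, we reach $xP^2,\ x^2P^4,\ x^4P^8,\dots$. These groups are infinite, and their sum is direct. Thus $\mathcal L$ contains an infinite ascending chain whose successive quotients are infinite groups of exponent $2$.

Suppose that $G\cong M/H$. We may take $M$ torsion-free. Call a group *small* if there is a bound on the number of generators needed for its finitely generated subgroups. Call $U,U'\subset M$ *close* if $(U+U')/(U\cap U')$ is small. Small groups form a Serre class, so closeness is an equivalence relation compatible with sums, intersections and doubling.

Use the notation of the proof of (2.1), with $p=p_i$ dividing $n$. The inverse image of $G_i$ in $M$ contains the submodule $\bigcap p^kM=\ker(M\to N_p)$. It maps to zero in $F_p$, so its image in $N_p$ has finite rank. It is therefore close to a submodule. Since $H$ is small, the same holds for the inverse image of every member of $\mathcal L$.

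For an ascending chain in $\mathcal L$, we may make the corresponding submodules ascend by taking partial sums. They stabilize because $M$ is noetherian. The successive quotients of the chain are then eventually small, a contradiction.
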